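\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}

\begin{document}

\title[A direct classification of maximally symmetric surfaces in $\TT^3$]
{A direct proof of the classification of maximally symmetric surfaces in the 3-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zimmermann classified the orientation-preserving actions of order $12(g-1)$ on a surface of genus $g>1$ embedded in the 3-torus. We give a short proof of their theorem which uses neither the list of Euclidean 3-orbifolds nor the tables of space groups. The surface bounds a neighborhood of a covering of one of four graphs, each with at most four vertices, and the nine families of actions arise from the ways of fitting these graphs into a cubic or hexagonal torus.
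\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We work in the smooth category and round corners when necessary. Every action, on a surface or on a 3-manifold, is assumed to be faithful and to preserve orientation.

\begin{definition}
Let $\Sigma_g\subset\TT^3$ be a closed connected orientable surface of genus $g>1$. An {\it action on the pair} $(\TT^3,\Sigma_g)$ is an action of a finite group on $\TT^3$ which restricts to an action on $\Sigma_g$. Two such actions are {\it conjugate} if a diffeomorphism of pairs, which may reverse orientation, carries one group onto the other.
\end{definition}

For actions on a handlebody, Zimmermann \cite{Zi} lowered the Hurwitz bound $84(g-1)$ to $12(g-1)$. Bai, Robins, Wang and Wang \cite{BRWW} obtained the same bound for actions on $(\TT^3,\Sigma_g)$, constructed nine families attaining it, and conjectured that there are no others. Wang and Zimmermann \cite{WZ} proved this conjecture.

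\begin{definition}
The surface $\Sigma_g$ is {\it unknotted} if it cuts $\TT^3$ into two handlebodies, and {\it knotted} if it does not.
\end{definition}

\begin{theorem}[Wang--Zimmermann]\label{thm:classification}
The conjugacy classes of actions of order $12(g-1)$ on pairs $(\TT^3,\Sigma_g)$ correspond bijectively to the choices of an entry in the following table and of a positive integer $n$ satisfying the condition above its column. The entry is the value of $g-1$.
\[\begin{array}{ccc|ccccc|c}
 & & & 2\nmid n & 2\nmid n & 2\nmid n & 2\nmid n & 3\nmid n & \\ \hline
2n^3 & 2n^3 & 2n^3 & 2n^3 & 2n^3 & 2n^3 & 2n^3 & 2n^3 & n^2\\
4n^3 & 32n^3 & 4n^3 & & & 4n^3 & & 4n^3 & 3n^2\\
8n^3 & 8n^3 & 8n^3 & & 8n^3 & & & 8n^3 &
\end{array}\]
The surface is unknotted exactly in the first three columns.
\end{theorem}

For instance, in genus $3$ there are eight actions of order $24$, and three of the eight surfaces are unknotted. Theorem \ref{thm:main} describes every action explicitly, and so also recovers the finer form of the classification in \cite{WZ}.

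The proof in \cite{WZ} passes to the orbifold $\TT^3/G$. It searches Dunbar's list \cite{Du} of Euclidean 3-orbifolds, finds nine suitable singular edges in six orbifolds, and takes the corresponding space groups from the crystallographic tables. The preimage of each edge is then determined by folding up a fundamental domain, or by comparison with the examples of \cite{BRWW}. Here we divide only by the translations in $G$. The quotient is again a torus $\R^3/\Lambda$, and the proof has three steps.

\begin{step}\label{step:graph}
Show that $\Sigma_g$ bounds a neighborhood of the preimage of a graph $\Delta\subset\R^3/\Lambda$ with straight edges.
\end{step}

\begin{step}\label{step:pairs}
Read off $\Delta$ from the stabilizer of a vertex, and decide for which lattices $\Lambda$ it is embedded.
\end{step}

\begin{step}\label{step:cover}
Find the coverings $\TT^3\to\R^3/\Lambda$ to which the symmetries lift and in which $\Delta$ has connected preimage.
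\end{step}

Step \ref{step:graph} uses equivariant compression, as in \cite{Zi,BRWW,WZ}. The new point is to drill out the sixfold axes first, so that the compression produces only spheres. In Step \ref{step:pairs} we describe a periodic graph by a finite graph with vectors on its edges, a standard device \cite{CHK,Su}. The four graphs which occur give the cubic, diamond, Laves and honeycomb nets. These nets and their interpenetrating families are well known \cite{BO,Su}, and they underlie the examples of \cite{BRWW}. The list of invariant lattices is classical, and the connectedness test in Step \ref{step:cover} is the one used in \cite{WZ}. Our proof of unknottedness adapts the construction of horizontal Heegaard splittings (see \cite{MoS}).

The three steps occupy Sections \ref{sec:graph}, \ref{sec:pairs} and \ref{sec:cover}. Section \ref{sec:groups} translates the result into the language of space groups and is not needed for the proof.

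\section{Find the graph $\Delta$}\label{sec:graph}
We use Alexander's theorem that a sphere in $\R^3$ bounds a ball, the uniqueness of invariant regular neighborhoods up to equivariant isotopy, and the following three general results.
\begin{itemize}
\item[(a)] A finite group acting on $\TT^3$ preserves a flat metric \cite{MS}.
\item[(b)] Let a finite group act on a compact orientable 3-manifold, preserving a boundary component $S$ which is not $\pi_1$-injective. Then $S$ has a compressing disk whose images under the group are pairwise equal or disjoint \cite{MY}.
\item[(c)] If a finite group of isometries of $\Sp^3$ preserves a smooth closed 3-ball, then its action on the ball is conjugate to an orthogonal one \cite[Section 2.4]{DL}. By stereographic projection the same holds in $\R^3$.
\end{itemize}

Let $G$ have order $12(g-1)$ and act on $(\TT^3,\Sigma_g)$. By (a) we can write $\TT^3=\R^3/T$ and $G=\Gamma/T$, where $T$ is a lattice and $\Gamma$ is a discrete group of isometries. Let $\Lambda$ be the lattice of all translations in $\Gamma$, and identify $K=\Gamma/\Lambda$ with the group of linear parts. It preserves $T$ and $\Lambda$, so its elements have order $1,2,3,4$ or $6$. By the list of finite rotation groups, $K$ lies in an octahedral group $\Sym_4$ or in a dihedral group $\Dih_6$. Here $\Dih_n$ has order $2n$. We write $\Sp^2(d_1,\ldots,d_s)$ for a sphere with cone points of orders $d_1,\ldots,d_s$.

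\begin{lemma}\label{lem:disk}
We have $\Sigma_g/G=\Sp^2(2,2,2,3)$. There is a compressing disk $D$ for $\Sigma_g$ whose images under $G$ are pairwise equal or disjoint, and whose stabilizer acts on it as a rotation group of order $d\leq4$. The curve $\partial D$ projects onto a simple closed curve with two cone points on each side.
\end{lemma}

\begin{proof}
Let $M\subset\TT^3$ be a compact connected invariant 3-manifold containing $\Sigma_g$ in its interior, such that $\pi_1(\Sigma_g)\to\pi_1(M)$ is not injective. One choice is $M=\TT^3$. Cut $M$ along $\Sigma_g$. Both copies of $\Sigma_g$ are invariant, and by van Kampen's theorem one of them is not $\pi_1$-injective, so (b) gives a disk $D$. If its stabilizer exchanges its two sides, replace $D$ by a face of a thin invariant product neighborhood. The stabilizer now preserves the orientation of $D$, so it acts by rotations. It fixes a point and hence embeds in $K$, so its order $d$ is $1,2,3,4$ or $6$.

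No point of $\partial D$ has a nontrivial stabilizer, so $\partial D$ covers a simple closed curve avoiding the cone points. This curve bounds no disk with at most one cone point, because such a disk lifts to disks. If $\Sigma_g/G$ has genus $h$ and cone orders $d_i$, the Riemann--Hurwitz formula reads
\[2h-2+\sum(1-1/d_i)=1/6 .\]
This forces $h=0$ and at most four cone points. Hence there are two on each side of the curve, and their orders are $2,2,2,3$.

It remains to avoid $d=6$. Suppose that $\Gamma$ contains rotations of order $6$. Then $K\subset\Dih_6$, so their axes are parallel. The common direction contains a nonzero vector of $T$, as one sees by summing an orbit of a rotation in $T$. Thus the axes project to finitely many fibers of a product structure $\TT^3=\TT^2\times\Sp^1$. They miss $\Sigma_g$, whose point stabilizers have order at most $3$. Let $M$ be the complement of a thin open invariant neighborhood of these fibers. Then $\pi_1(M)$ is the product of a free group and $\Z$, so each of its subgroups with trivial center is free. The group $\pi_1(\Sigma_g)$ has trivial center and is not free. We can therefore choose $D$ in this $M$, and then $d\neq6$.
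\end{proof}

\begin{proposition}\label{pro:graph}
There is a $\Gamma$-invariant graph $Y\subset\R^3$ with straight edges such that $\Sigma_g$ bounds an invariant regular neighborhood of $Y/T$. The group $\Gamma$ is transitive on the directed edges of $Y$. If $A$, $B$, $C$ are the stabilizers of the initial vertex of a directed edge, of its midpoint, and of the directed edge itself, then $(A,B,C)$ is one of
\[(\Dih_3,\Dih_2,\Z_2),\qquad(\Alt_4,\Dih_3,\Z_3),\qquad(\Sym_4,\Dih_4,\Z_4).\]
\end{proposition}

\begin{proof}
Thicken the images of $D$ equivariantly to disjoint handles $D\times[-1,1]$ and compress $\Sigma_g$ along them. The resulting surface has quotient
\[\Sp^2(2,3,d)\sqcup\Sp^2(2,2,d).\]
The two orbifold Euler characteristics $1/d-1/6$ and $1/d$ are positive. So the surface consists of two orbits of spheres, with stabilizers of orders $12d/(6-d)$ and $2d$. This excludes $d=1$. For $d=2,3,4$ the first stabilizer is the triangle group $\Dih_3,\Alt_4,\Sym_4$ respectively, and the second is $\Dih_d$. The two groups are noncyclic and have different orders.

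Lift the spheres and handles to $\R^3$. They are simply connected, so their stabilizers lift isomorphically to $\Gamma$. Each sphere bounds a ball, which by (c) we identify equivariantly with a round ball. Any two of these balls are disjoint or nested. Two balls in the same orbit have equal volume, so they are disjoint or equal. Hence an element of $\Gamma$ fixing a point of a ball preserves that ball. It follows that each ball contains exactly one point with noncyclic stabilizer, namely its center, and this stabilizer is that of the ball. Nested balls from different orbits would thus have the same stabilizer, which is impossible. So the balls are pairwise disjoint.

A handle meets the spheres only in its two end disks, which lie on different balls. Therefore its interior lies outside all the balls, and the union $V$ of the balls and handles is bounded by the preimage of $\Sigma_g$.

Extend the core of a handle by two radii to the centers $a$ and $b$ of the adjacent balls, where $b$ has stabilizer $B=\Dih_d$. The stabilizer $C=\Z_d$ of the handle fixes this arc pointwise, so the arc is the straight segment $[a,b]$. Put $Y=\Gamma[a,b]$. It meets each handle in its core and each ball in radii, so $V$ is an invariant regular neighborhood of $Y$. Exactly $[B:C]=2$ segments end at $b$. They are opposite, because the elements of $B\setminus C$ reverse the axis of $C$. We regard their union as one edge with midpoint $b$, and the proposition follows.
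\end{proof}

Since $\Sigma_g$ is connected, so is $Y/T$. Hence $\Delta=Y/\Lambda$ is a connected graph embedded in $\R^3/\Lambda$. The group $K$ is transitive on its directed edges, and the stabilizers in $K$ are isomorphic images of $A,B,C$, which we denote by the same letters. This completes Step \ref{step:graph}.

\section{List the pairs $(\Delta,\Lambda)$}\label{sec:pairs}
Each directed edge of $\Delta$ has a {\it vector}, the difference between the endpoints of a lift to $\R^3$. The vectors are $K$-equivariant and change sign when an edge is reversed. For any graph with such vectors, let $L$ be the group of sums of vectors along closed paths. For $\Delta\subset\R^3/\Lambda$ it is the image of $H_1(\Delta)$ in $H_1(\R^3/\Lambda)=\Lambda$. We write $m\Delta$ for the same graph with all vectors multiplied by $m$.

\begin{definition}\label{def:graphs}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and put
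\begin{gather*}
w_0=(1,1,1),\quad w_1=(1,-1,-1),\quad w_2=(-1,1,-1),\quad w_3=(-1,-1,1),\\
P=\Z^3,\qquad F=\{(x,y,z)\in P: x+y+z\text{ is even}\},\qquad I=P\cup(P+w_0/2).
\end{gather*}
From now on $\Sym_4$ is the rotation group of $[-1,1]^3$. Its elements permute the $w_i$ up to a common sign, which is $+$ exactly on $\Alt_4$. On $\R^3=\mathbb{C}\times\R$ let $\Dih_6$ be generated by $(z,t)\mapsto(-\omega z,t)$ and $(z,t)\mapsto(\bar z,-t)$, where $\omega=e^{2\pi i/3}$, and put $E=\Z[\omega]$. We define four graphs with vectors.
\begin{itemize}
\item $\Delta_P$ has one vertex and three loops, with vectors $e_1,e_2,e_3$.
\item $\Delta_F$ has two vertices and four edges from the first to the second, with vectors $w_j/2$.
\item $\Delta_I$ is the complete graph on $0,1,2,3$, and the edge from $i$ to $j$ has vector $u_{ij}=(w_i\times w_j)/8$.
\item $\Delta_E$ has two vertices and three edges from the first to the second, with vectors $(i\omega^j/\sqrt3,0)$.
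\end{itemize}
\end{definition}

In each graph the directed edges have distinct vectors, which form one orbit of $\Sym_4$ (of $\Dih_6$ for $\Delta_E$). The group acts on the graph by permuting these vectors. Explicitly,
\begin{align*}
4u_{01}&=(0,1,-1),& 4u_{02}&=(-1,0,1),& 4u_{03}&=(1,-1,0),\\
4u_{23}&=(0,1,1),& 4u_{31}&=(1,0,1),& 4u_{12}&=(1,1,0).
\end{align*}
The three triangles of $\Delta_I$ through $0$ have sums $-w_j/2$ for $j=1,2,3$, and these generate $I$. For $\Delta_P,\Delta_F,\Delta_E$ the group $L$ is $P$, $F$, $E\times0$ respectively. So the subscript records $L$.

\begin{lemma}\label{lem:four}
In suitable orthonormal coordinates, and for some $m>0$, either $K=\Sym_4$ and $\Delta$ is $m\Delta_P$, $m\Delta_F$ or $m\Delta_I$, or $K=\Dih_6$ and $\Delta=m\Delta_E$.
\end{lemma}

\begin{proof}
In all cases of Proposition \ref{pro:graph}, $K$ contains both a $\Dih_2$ and a $\Dih_3$. Hence $K$ is $\Sym_4$ or $\Dih_6$. Let $u$ be the vector of the directed edge with stabilizer $C$. Then $C$ is the whole stabilizer of $u$ in $K$. For $d=3,4$ this is clear, since $K=\Sym_4$. For $d=2$ it holds because a half-turn in a subgroup $\Dih_3$ of $K$ is not a power of an element of order $4$ or $6$.

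Consequently $(K,A,u)$ determines $\Delta$ together with its $K$-action: the vertices are the cosets $kA$, the directed edges are the vectors $ku$, the edge $ku$ starts at $kA$, and its reverse is $-ku$.

Let $K=\Sym_4$. If $A=\Sym_4$, then $u$ lies on a fourfold axis. If $A=\Alt_4$, it lies on a threefold axis. If $A=\Dih_3$, then $A$ is the stabilizer of a line $\R w_i$, and the axes of its half-turns are the lines $\R u_{ij}$ with $j\ne i$. After applying an element of $\pm\Sym_4$, we have respectively $u=me_1$, $u=mw_0/2$, or $i=0$ and $u=mu_{01}$. These are the data of $m\Delta_P$, $m\Delta_F$ and $m\Delta_I$.

If $K=\Dih_6$, then $A=\Dih_3$ is generated by $C$ and the rotations of order $3$. The vector $u$ lies on a horizontal twofold axis, so we can take $u=(mi/\sqrt3,0)$. These are the data of $m\Delta_E$.
\end{proof}

\begin{lemma}\label{lem:lattice}
\textup{(1)} Every $\Sym_4$-invariant lattice is $cP$, $cF$ or $cI$ with $c>0$.

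\textup{(2)} Every $\Dih_6$-invariant lattice is a product $N\times c\Z$ with $N\subset\mathbb{C}$ and $c>0$. If $N\subset E$, then $N=nE$ or $N=n\sqrt{-3}\,E$ for a positive integer $n$.
\end{lemma}

\begin{proof}
(1) With $(x,y,z)$ the lattice contains $(x,y,z)+(x,-y,-z)=(2x,0,0)$, and likewise for the other coordinates. Scale it so that it meets $\R e_1$ in $\Z e_1$. Then it lies between $P$ and $P/2$, so it corresponds to a subspace of $\Z_2^3$ invariant under cyclic permutation. There are four such subspaces, and they give $P$, $I$, $F/2$ and $P/2$.

(2) With $(z,t)$ the lattice contains $(-\omega z,t)+(-\omega^2z,t)-(z,t)=(0,t)$, so it is a product. If $N\subset E$, then $N$ is an ideal $\alpha E$ of the principal ideal domain $E$, and $\bar\alpha/\alpha$ is a unit. Thus $\arg\alpha\in(\pi/6)\Z$, and up to a unit $\alpha$ is real or purely imaginary.
\end{proof}

Conversely, let $\Delta$ be one of the graphs in Lemma \ref{lem:four}, and let $\Lambda$ be any $K$-invariant lattice containing $L$. Send a base vertex $v$ to $0$ and each edge to a straight segment with the given vector. This defines a map $f:\Delta\to\R^3/\Lambda$. It is equivariant for exactly one affine action of $K$ with the given linear parts, namely
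\begin{equation}\label{eq:action}
x\mapsto kx+f(kv).
\end{equation}
Indeed, $y\mapsto f(ky)$ and $y\mapsto kf(y)+f(kv)$ agree at $v$ and have the same edge vectors. So the pair $(\Delta,\Lambda)$ determines $Y$ and $\Gamma$ up to translation, and the only question is whether $f$ is injective.

\begin{proposition}\label{pro:pairs}
Up to scaling, and up to a stretch of the vertical axis when $K=\Dih_6$, the pairs $(\Delta,\Lambda)$ for which $f$ is injective are
\begin{gather*}
(\Delta_P,P),\quad(\Delta_P,I),\quad(\Delta_F,F),\quad(\Delta_F,P),\\
(\Delta_I,I),\quad(2\Delta_I,P),\quad(2\Delta_I,I),\quad(3\Delta_I,I),\quad(\Delta_E,E\times\Z).
\end{gather*}
\end{proposition}

\begin{proof}
When $K=\Sym_4$, scale so that $\Lambda$ is $P$, $F$ or $I$. The vector $(1,1,0)$ is primitive in all three lattices, so $L\subset\Lambda$ makes $m$ an integer.

{\it The graph $m\Delta_P$.} If $m\geq2$, then $e_1$ and $-e_2$ represent interior points of different edges, and they differ by $(1,1,0)$. So $m=1$, and $\Lambda\supset P$ is $P$ or $I$. Both occur: a difference $se_i-te_j$ has a zero coordinate, so it lies in $I$ only if it lies in $P$, and the three loops are embedded in $\R^3/P$.

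{\it The graph $m\Delta_F$.} The points $w_0/2$ and $w_3/2$ differ by $(1,1,0)$, so $m=1$ in the same way. The lattice $I$ identifies the two vertices. For $\Lambda=P$ the edges join the center of the fundamental cube $[-1/2,1/2]^3$ to four different corners. Hence $f$ is injective for $P$, and so also for $F\subset P$.

{\it The graph $m\Delta_I$.} One edge has vector $m(1,1,0)/4$ and distinct endpoints, so $m\leq3$. Then $mI\subset\Lambda$ leaves only $\Lambda=I$, or $m=2$ and $\Lambda=P$. As $P\subset I$, it suffices to prove injectivity for $\Lambda=I$ and $m\leq3$. Up to symmetry, any two points of the graph lie on the edge $01$, or on $01$ and $02$, or on $12$ and $03$. The difference of their images is then represented by
\[\frac m4(0,\,s-t,\,t-s),\qquad\frac m4(t,\,s,\,-s-t),\qquad\text{or}\qquad\frac m4(t-s,\,1+s+t,\,-1),\]
where $s,t\in[0,1]$. Suppose that it lies in $I$. The first two vectors have coordinate sum $0$, so they must be integral. Since $m\leq3$, this gives $s=t$ and $s=t=0$ respectively, and the points coincide. For the third vector, the last coordinate forces $m=2$, and then $t-s$ and $1+s+t$ must both be odd integers. But $|t-s|=1$ implies $1+s+t=2$, a contradiction.

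{\it The graph $m\Delta_E$.} Scale and stretch so that $m=1$ and $\Lambda=N\times\Z$ with $N\supset E$. The graph $\Delta_E$ is the quotient by $E$ of the 1-skeleton of a regular hexagonal tiling of $\mathbb{C}$. Any translate of this skeleton is connected and unbounded, so it cannot lie inside a hexagon and must meet the skeleton. Hence $f$ is injective exactly when $N=E$.
\end{proof}

\section{Find the lattices $T$}\label{sec:cover}
Fix a pair from Proposition \ref{pro:pairs}, let $Y\subset\R^3$ be the preimage of $\Delta$, and let $\Gamma$ be the group of all lifts of the maps \eqref{eq:action}. A sublattice $T\subset\Lambda$ is normal in $\Gamma$ exactly when it is $K$-invariant. By covering space theory, $Y/T$ is connected exactly when
\begin{equation}\label{eq:connected}
L+T=\Lambda .
\end{equation}
If both conditions hold, then $G=\Gamma/T$ acts on $(\R^3/T,\Sigma_g)$, where $\Sigma_g$ bounds an invariant regular neighborhood of $Y/T$. Moreover
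\begin{equation}\label{eq:genus}
g-1=-\chi(\Delta)\,[\Lambda:T],\qquad |G|=|K|\,[\Lambda:T]=12(g-1),
\end{equation}
since $(\chi(\Delta),|K|)$ is $(-2,24)$ or $(-1,12)$. The boundary of a handlebody carries its fundamental group, so the preimage of $\Sigma_g$ in $\R^3$ has $[\Lambda:L]$ components, just as $Y$ does.

To recognize the unknotted surfaces we need one more lemma.

\begin{lemma}\label{lem:unknotted}
In each of the cases $(\Delta_P,P)$, $(\Delta_F,F)$, $(\Delta_I,I)$, the exterior of $\Delta$ in $\R^3/\Lambda$ is a handlebody.
\end{lemma}

\begin{proof}
There is a linear circle fibration $\pi:\R^3/\Lambda\to\TT^2$ which is injective on $\Delta$. In a fundamental parallelogram of $\TT^2$ the image looks as follows.
\begin{itemize}
\item Along $w_0$, the graph $\Delta_P$ projects to two sides and a diagonal.
\item Along $e_3$, the graph $\Delta_F$ projects to the four half-diagonals of $[-1/2,1/2]^2$.
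\item Project $\Delta_I$ along $e_3$, multiply by $4$, and place the vertex $0$ at $(1/2,-1/2)$. The lattice is spanned by $(2,\pm2)$, with fundamental square $|x|+|y|\leq2$. The cycle $0132$ becomes the boundary of $[-1/2,1/2]^2$. The four halves of the edges $03$ and $12$ run radially from its corners to the points $(\pm1,\pm1)$.
\end{itemize}

The map $H_1(\Delta)\to\Lambda$ is onto and both groups are $\Z^3$, so it is an isomorphism. Let $W$ be a regular neighborhood of $\pi(\Delta)$. It carries $H_1(\TT^2)$ and has $\chi(W)=-2$, so it is the exterior of two disks $U_1,U_2$. The graph $\Delta$ is a section over $\pi(\Delta)$. Extend it to a section $s$ over $W$, and use $s$ to identify $\pi^{-1}(W)$ with $W\times\Sp^1$. Then $\Sp^1$ splits into two arcs $J$ and $J'$ such that $W\times J$ is a regular neighborhood of $\Delta$. Its exterior consists of the handlebody $W\times J'$ and the solid tori $\pi^{-1}(U_i)$, attached along the annuli $\partial U_i\times J'$.

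The curve $\partial U_i$ generates the kernel of $H_1(W)\to H_1(\TT^2)$, and $s_*:H_1(W)\to\Lambda$ is an isomorphism. Hence $s(\partial U_i)$ generates $\ker\pi_*$, that is, it is homologous to a fiber up to sign. So each annulus runs exactly once along its solid torus. The solid torus is then a collar on the annulus, and the exterior is diffeomorphic to $W\times J'$.
\end{proof}

\begin{theorem}\label{thm:main}
Every action of order $12(g-1)$ on a pair $(\TT^3,\Sigma_g)$ is conjugate to exactly one of the actions given by the following triples $(\Delta,\Lambda,T)$, where $n$ is a positive integer, and all these triples give such actions.
\[\begin{array}{c|c|c|c|l|l}
 & \Delta & \Lambda & [\Lambda:L] & T & g-1\\ \hline
1 & \Delta_P & P & 1 & nP,\ nF,\ 2nI & 2n^3,\ 4n^3,\ 8n^3\\
2 & \Delta_F & F & 1 & nF,\ 2nP,\ 4nI & 2n^3,\ 8n^3,\ 32n^3\\
3 & \Delta_I & I & 1 & nI,\ nP,\ nF & 2n^3,\ 4n^3,\ 8n^3\\ \hline
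4 & \Delta_P & I & 2 & nI\quad(2\nmid n) & 2n^3\\
5 & \Delta_F & P & 2 & nP,\ 2nI\quad(2\nmid n) & 2n^3,\ 8n^3\\
6 & 2\Delta_I & P & 4 & nP,\ nF\quad(2\nmid n) & 2n^3,\ 4n^3\\
7 & 2\Delta_I & I & 8 & nI\quad(2\nmid n) & 2n^3\\
8 & 3\Delta_I & I & 27 & nI,\ nP,\ nF\quad(3\nmid n) & 2n^3,\ 4n^3,\ 8n^3\\ \hline
9 & \Delta_E & E\times\Z & \infty & nE\times\Z,\ n\sqrt{-3}\,E\times\Z & n^2,\ 3n^2
\end{array}\]
The surface is unknotted exactly in rows $1$--$3$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:graph}, Lemma \ref{lem:four} and Proposition \ref{pro:pairs}, the actions are, up to conjugation, those given by one of the nine pairs and an invariant sublattice $T$ satisfying \eqref{eq:connected}.

{\it The lattices.} In rows 1--8, Lemma \ref{lem:lattice} gives $T=cP$, $cF$ or $cI$, and $c$ is an integer because $(1,1,0)$ is primitive in $\Lambda$. We have $F\subset P\subset I$. The inclusions $cI\subset P$ and $cP\subset F$ hold exactly when $2\mid c$, and $cI\subset F$ holds exactly when $4\mid c$. Thus rows 1--3 list all invariant sublattices of $P$, $F$ and $I$. In these rows \eqref{eq:connected} is automatic.

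Write these sublattices as $T=nT_1$, where $T_1$ is the entry for $n=1$. In rows 4--7 we have $2\Lambda\subset L\neq\Lambda$. So $n$ must be odd, and then $L+T=L+T_1$. In rows 4 and 7 the lattices $L$, $P$, $F$ all lie in $P\neq\Lambda$, which leaves $T_1=I$. In rows 5 and 6, $L$ is $F$ or $2I$, and $F+2I=P$, so only $T_1=L$ fails. In row 8 we have $L=3\Lambda$, so \eqref{eq:connected} says that $[\Lambda:T]$ is prime to $3$. In row 9 it says that the vertical factor of $T$ is $\Z$, and Lemma \ref{lem:lattice} gives the horizontal factor. The last column follows from \eqref{eq:genus}, since $I,P,F$ have covolumes $1/2,1,2$.

{\it The actions are distinct.} The subgroup $\Lambda/T$ is the kernel of the action of $G$ on $H_1(\TT^3)$, and $[\Lambda:L]$ counts the components of the lifted surface. So a conjugation preserves $[\Lambda:T]$ and $[\Lambda:L]$. It also descends to the tori $\R^3/\Lambda$, where it induces a linear isomorphism between the lattices $\Lambda$ which conjugates the groups $K$. In rows 1--8 this isomorphism is a similarity, because $\Sym_4$ has only one invariant inner product up to scale. The lattices $P,F,I$ have $6,12,8$ shortest vectors, so no two are similar. Hence the row is an invariant. Within a row, different choices of $T$ have different indices, because $2$, $4$ and $16$ are not rational cubes and $3$ is not a rational square.

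{\it Knottedness.} An unknotted surface carries $\pi_1(\TT^3)$, so its preimage in $\R^3$ is connected. This excludes rows 4--9. In rows 1--3, Lemma \ref{lem:unknotted} shows that both sides of $\Sigma_g$ are finite coverings of handlebodies. They are connected because $\Sigma_g$ is, so they are handlebodies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The nine columns of the table are the values of $g-1$ in the nine rows of Theorem \ref{thm:main}.
\end{proof}

\section{Name the space groups}\label{sec:groups}
In \cite{WZ} an action is specified by the space group $\Gamma$, the singular edge $Y/\Gamma$ of $\R^3/\Gamma$, and the lattice $T$. We match the two descriptions. If the base vertex $v$ is placed at a point $q$, then by \eqref{eq:action} the group $\Gamma$ consists of the maps $x\mapsto kx+\tau(k)+\lambda$ with $k\in K$ and $\lambda\in\Lambda$, where
\[\tau(k)=q-kq+f(kv)\pmod\Lambda .\]

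Take $q=0$ in rows 1 and 4, and $q=(i/\sqrt3,0)$ in row 9. Then $\tau=0$, and the groups are $\mathrm{P}432$, $\mathrm{I}432$ and $\mathrm{P}622$. In rows 2 and 5 take $q=0$. Then $\tau$ is $0$ on $\Alt_4$ and $w_0/2$ elsewhere, and the groups are $\mathrm{F}4_132$ and $\mathrm{P}4_232$.

For $m\Delta_I$ take $q=w_0/4$ and put $u_{00}=0$. If $kw_0=\pm w_j$, then
\[\tau(k)=(w_0\mp w_j)/4+mu_{0j}.\]
We have $2u_{0j}\equiv(w_0-w_j)/4$ modulo $P$. So for $m=2$ the function $\tau$ is again $0$ on $\Alt_4$ and $w_0/2$ elsewhere, and rows 6 and 7 have groups $\mathrm{P}4_232$ and $\mathrm{I}432$.

Finally, multiply row 3 by $-2$ and row 8 by $2$, so that $\Lambda=2I$ and $m=-2$ or $6$. The two groups coincide because $8u_{0j}\in2I$. On the rotations sending $(x,y,z)$ to
\[(z,x,y),\qquad(-x,y,-z),\qquad(-x,-y,z),\qquad(y,x,-z)\]
the function $\tau$ takes the values $0$, $(0,1,1)$, $(1,0,1)$, $(3/2,1/2,1/2)$. These give the generators of $\mathrm{I}4_132$ used in \cite{BRWW,WZ}.

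Rows with the same group are told apart by $[\Lambda:L]$. In the notation of \cite{WZ}, rows 1--9 are therefore
\begin{gather*}
([\mathrm{P}432],\alpha),\quad([\mathrm{F}4_132],\alpha),\quad([\mathrm{I}4_132],\alpha),\quad([\mathrm{I}432],\beta),\quad([\mathrm{P}4_232],\beta),\\
([\mathrm{P}4_232],\gamma),\quad([\mathrm{I}432],\gamma),\quad([\mathrm{I}4_132],\beta),\quad([\mathrm{P}622],\beta).
\end{gather*}
The lattices $nP$, $nF$, $nI$ are called $T_{n^3}$, $T_{2n^3}$, $T_{n^3/2}$ there, and those of row 9 are $T^\omega_{n^2}$ and $T^\omega_{3n^2}$. With rows 3 and 8 rescaled as above, the two lists agree.

\end{document}
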